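\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\var}{\texttt{Var}}
\newcommand{\rec}{\texttt{Rec}}

\title{Complexity of Linear Operators: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n\times n$ 0/1-matrix $A$ with only $z$ zeroes. What does it cost to compute $Ax$ over a semigroup, where one can add but cannot subtract?

Kulikov, Mikhailin, Mokhov, and Podolskii showed that $O(n+z)$ operations suffice if the semigroup is commutative. We prove this by a half-page induction that uses only prefix sums, transposition, and a greedy cut of a graph, and gives the explicit bound $12n+40z$. The induction also yields a deterministic $O(n+z)$ time algorithm for generating a circuit. This algorithm replaces both of theirs and answers their first open question.

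The same authors showed that, without commutativity, two zeroes per row can force $\Omega(n\alpha(n))$ operations. We replace their chain of reductions to range queries by one short lemma.
\end{abstract}

\section{Introduction}
\subsection{Problem Statement and New Results}

Fix a semigroup $(S,\circ)$ and a matrix $A\in\{0,1\}^{m\times n}$ with $z$ zeroes. The \emph{linear operator} $Ax$ takes formal variables $x_1,\dots,x_n$ to $m$ outputs. Output $i$ is the product of those $x_j$ for which $A_{ij}=1$, in increasing order of $j$. Empty products are undefined, so whenever we speak of $Ax$ we assume that $A$ has no all-zero row.

Kulikov, Mikhailin, Mokhov, and Podolskii~\cite{KMMP} asked whether the cost of $Ax$ is linear in the number of zeroes. They showed that the answer depends on commutativity. We give simpler proofs of both of their theorems. Comparisons and statement numbers refer to the 2018 arXiv version of~\cite{KMMP}.

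\subsubsection{Commutative Case}

The main result is the following upper bound, which we prove from scratch.

\begin{restatable}{theorem}{upperthm}\label{thm:upper}
For every $A\in\{0,1\}^{m\times n}$ with $z$ zeroes, some circuit of size at most $6(m+n)+40z$ computes $Ax$ over all commutative semigroups. Given the positions of the zeroes, a deterministic algorithm generates such a circuit, of size $O(m+n+z)$, in time $O(m+n+z)$.
\end{restatable}

For $m=n$ and $z=\Omega(n)$, both the size and the time are $O(z)$. Theorem~1 of~\cite{KMMP} gives size $O(z)$ together with two algorithms: a randomized one that takes time $O(z)$ and fails with probability $O(\log^5 n)/n$, and a deterministic one that takes time $O(z+n\log^4n)$. Theorem~\ref{thm:upper} implies all three claims. Deterministic time $O(z)$ is the first open problem of~\cite{KMMP}. Their application to matrix multiplication follows as well.

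\begin{corollary}\label{cor:mult}
If $S$ is commutative, $A\in\{0,1\}^{n\times n}$ has $O(n)$ zeroes, and $B\in S^{n\times n}$, then $AB$ can be found deterministically in time $O(n^2)$.
\end{corollary}

\subsubsection{Non-commutative Case}

The second theorem of~\cite{KMMP} concerns faithful non-commutative semigroups, which we define in Section~\ref{sec:faithful}. Below, $\alpha$ denotes the inverse Ackermann function.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
Let $S$ be a faithful non-commutative semigroup. For every $n\times n$ matrix $A$ with $O(n)$ zeroes, $O(n\alpha(n))$ operations suffice to compute $Ax$ over $S$. For some $n\times n$ matrix with exactly two zeroes per row, $\Omega(n\alpha(n))$ operations are necessary.
\end{restatable}

Like the original proof, ours is a reduction to the classical bounds for range queries (Facts~\ref{fact:upper} and~\ref{fact:lower}). It is the reduction that we simplify.

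\subsection{Motivation and Earlier Work}

\begin{description}
\item[Circuit complexity.] Subtraction-free circuits for linear operators are surveyed by Jukna and Sergeev~\cite{JS}, and Jukna~\cite{Jukna} discusses dense matrices in this setting. See~\cite{KMMP} for applications to graph algorithms and functional programming.

\item[The original upper bound.] The proof in~\cite{KMMP} separates the rows at a threshold of $\log n$ zeroes. The rows above it are handled by a transposed range query circuit. For the rest, the columns are permuted so that the short runs of ones have small total length, and a second range query circuit handles the long runs. Finding the permutation takes a probabilistic estimate for one algorithm, and a greedy procedure with search structures for the other.

Our size bound needs neither this permutation nor range query circuits. It grows out of the warm-up in~\cite[Lemmas~1 and~2]{KMMP}, where prefix sums and a large cut handle two zeroes per row. The new ingredient is a weight that is symmetric in rows and columns. With it, the cut argument works for every matrix, provided that one transposes whenever there are more columns than rows.

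\item[The original lower bound.] The proof in~\cite{KMMP} passes to an idempotent quotient, rewrites the circuit so that all gates compute increasing words, and then extracts ranges. We keep their hard matrix and their observation that a gate merges at most one pair of ranges~\cite[Lemma~12]{KMMP}. By following the left-to-right maxima of a word, we apply this observation to an arbitrary circuit, with no quotient and no rewriting.

\item[Standard tools.] Transposition by reversing wires is classical (see~\cite{JS}), and so is the greedy cut~\cite{SG}. For the running time we use the divide-and-conquer range construction of Alon and Schieber~\cite{AS}, as~\cite{KMMP} does, and the familiar device of packing a block of logarithmic size into a machine word (see, e.g.,~\cite{GT}).
\end{description}

\section{Background}
\subsection{Range Queries}

A \emph{range} is a nonempty interval of integers $[l,r]$. To compute it means to compute $x_l\circ\dots\circ x_r$. The next two results are used only for Theorem~\ref{thm:lower}.

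\begin{fact}[\cite{Yao,AS}]\label{fact:upper}
Over any semigroup, any $O(n)$ ranges in $[1,n]$ can be computed with $O(n\alpha(n))$ operations.
\end{fact}

\begin{fact}[\cite{CR}]\label{fact:lower}
For every $n$ there are $n$ ranges in $[1,n]$ whose computation over $(\{0,1\},\vee)$ takes $\Omega(n\alpha(n))$ operations.
\end{fact}

Chazelle and Rosenberg prove Fact~\ref{fact:lower} for all faithful commutative semigroups, of which $(\{0,1\},\vee)$ is one.

\subsection{Circuits}

A \emph{circuit} is a directed acyclic graph whose sources are the inputs $x_1,\dots,x_n$. Every other node computes the product of its predecessors in a specified order, and $m$ sinks are marked as outputs. The \emph{size} is the number of edges, or \emph{wires}. It bounds the number of semigroup operations from above.

In the commutative case we write $+$ for $\circ$ and count paths. A \emph{network} for $A$ is a directed acyclic graph with $n$ marked sources (inputs) and $m$ marked sinks (outputs) that has exactly $A_{ij}$ paths from input $j$ to output $i$. A node of a network \emph{computes} the formal sum that contains $x_j$ once for each path from input $j$ to that node. Let $L(A)$ be the least number of wires in a network for $A$. Here we allow all-zero rows, and also matrices with no entries, for which $L(A)=0$.

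\begin{observation}\label{obs}
\leavevmode
\begin{enumerate}
\item[(a)] If $A$ has no all-zero row, a network for $A$ can be pruned in linear time to a circuit that computes $Ax$ over all commutative semigroups.
\item[(b)] $L(A)=L(A^T)$.
\item[(c)] Let $A$ be a sum of 0/1-matrices, each given on some of the rows and columns of $A$ and extended by zeroes. Then networks for the summands, glued along their common inputs and outputs, form a network for $A$.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), delete the non-input nodes that lie on no path from an input to an output. Each remaining non-input node has a predecessor, and its formal sum is the sum of those of its predecessors. For (b), reverse all wires. For (c), note that inputs are sources and outputs are sinks, so every path stays inside one of the glued networks.
\end{proof}

Running times are measured on the usual unit-cost RAM with $O(\log(m+n))$-bit words, arithmetic, and bitwise operations.

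\section{Commutative Case}

We recall the statement to be proved.

\upperthm*

We begin with two well-known observations.

\begin{lemma}\label{lem:one}
An $\ell\times n$ matrix with at most one zero per row has a network with at most $4n+2\ell$ wires. It can be built from the positions of the zeroes in time $O(n+\ell)$.
\end{lemma}
\begin{proof}
Two chains of at most $2n$ wires each compute all the sums $p_j=x_1+\dots+x_j$ and $s_j=x_j+\dots+x_n$. An all-one row equals $p_n$. A row with a zero in column $j$ equals $p_{j-1}+s_{j+1}$, where $p_0$ and $s_{n+1}$ are omitted.
\end{proof}

\begin{lemma}\label{lem:cut}
The vertices of a loopless multigraph can be split in linear time into two parts so that at least half of the edges go between the parts.
\end{lemma}
\begin{proof}
Place the vertices one at a time, choosing the side that cuts at least half of the edges from the current vertex to those already placed.
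\end{proof}

The next lemma is the whole of the size bound. A \emph{line} of a matrix is a row or a column. Give a line with $d$ zeroes the \emph{weight}
\[
6+20\max\{d-1,0\},
\]
and let $\Phi(A)$ be the total weight of the lines of $A$. Each zero lies in two lines, so $\Phi(A)\le 6(m+n)+40z$.

\begin{lemma}\label{lem:main}
$L(A)\le\Phi(A)$ for every $A\in\{0,1\}^{m\times n}$.
\end{lemma}
\begin{proof}
We use induction on the number of entries. The case of no entries is trivial. Transposition changes neither $L$ nor $\Phi$, so assume that $n\le m$.

Call a row \emph{light} if it has at most one zero, and \emph{heavy} otherwise. Suppose there are $\ell$ light rows and $h$ heavy rows. By Lemma~\ref{lem:one}, the light rows can be computed with
\[
4n+2\ell\le 4(\ell+h)+2\ell=6\ell+4h
\]
wires.

Pick two zeroes in each heavy row and join their columns by an edge. By Lemma~\ref{lem:cut}, the columns can be split into two parts so that at least $h/2$ heavy rows have a zero in both parts. Let $A_1$ and $A_2$ be the submatrices formed by the heavy rows and these two parts. Both have fewer entries than $A$: if $h=0$ they have none, and if $h>0$ both parts are nonempty.

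Let us see how the weight changes when $A$ is replaced by $A_1$ and $A_2$.
\begin{itemize}
\item A column goes to one of the two matrices and gains no zeroes, so its weight does not grow.
\item A light row disappears, which saves $6$.
\item A heavy row with $d$ zeroes becomes two rows. Their total weight is $12+20(d-2)$ if both contain a zero, and $12+20(d-1)$ otherwise. So every heavy row adds $6$, and at least $h/2$ of them also save $20$.
\end{itemize}
Therefore
\begin{equation}\label{eq:drop}
\Phi(A_1)+\Phi(A_2)\le\Phi(A)-6\ell+6h-10h=\Phi(A)-(6\ell+4h).
\end{equation}
By Observation~\ref{obs}(c) and the induction hypothesis,
\[
L(A)\le(6\ell+4h)+\Phi(A_1)+\Phi(A_2)\le\Phi(A).\qedhere
\]
\end{proof}

This proof is already a recursive algorithm. Its only slow step is finding two zeroes of a row inside the current submatrix, and that step takes constant time if a line fits into a machine word. So we will cover the zeroes of $A$ by small tiles.

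Assume $n\ge2$ (the case $n=1$ is trivial) and put $w=\lfloor\log_2n\rfloor$. In time $O(n)$, tabulate the position of the highest nonzero bit of each positive integer below $2n$. With this table at hand, we have the following two lemmas. We prove them after the theorem.

\begin{lemma}\label{lem:tile}
Given the positions of the $z'$ zeroes of a matrix with at most $w$ rows and at most $w$ columns, one can build a network for it in time $O(w+z')$.
\end{lemma}

\begin{lemma}\label{lem:ranges}
Given nodes $y_0,\dots,y_{k-1}$ with $k\le n$, one can add nodes and wires in time $O(k\log 2k)$ so that every sum $y_a+\dots+y_b$ is the sum of at most two nodes. These nodes can be found in constant time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first claim follows from Lemma~\ref{lem:main} and Observation~\ref{obs}(a).

For the second, divide the columns into $k=\lceil n/w\rceil$ consecutive \emph{blocks} of width at most $w$. For each block, divide the rows that have a zero in it into groups of $w$ rows, the last group possibly smaller. A group and its block form a \emph{tile}. The tiles are disjoint and contain all the zeroes, and there are at most $z/w+k$ of them. The rest of a row with $d$ zeroes consists of at most $d+1$ \emph{runs} of consecutive all-one blocks. After radix sorting the zeroes, we can list all tiles and runs in time $O(m+n+z)$.

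By Lemma~\ref{lem:tile}, networks for all the tiles take total time $O(w(z/w+k)+z)=O(n+z)$.

For the runs, compute the sum of each block, using $n$ wires in all, and apply Lemma~\ref{lem:ranges} to these $k$ sums. This takes time $O(n+k\log 2k)=O(n)$. Each of the at most $m+z$ runs is then added to its output by at most two wires, in constant time.

Every one of the ones of $A$ lies in exactly one tile or run. Hence gluing and pruning (Observation~\ref{obs}) give the required circuit. Its size is bounded by the running time, which is $O(m+n+z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tile}]
In time $O(w+z')$, store the zeroes of each row and each column as a $w$-bit mask. Now run the recursion of Lemma~\ref{lem:main}. A call receives the lists of its rows and columns. It also receives a flag saying whether it is transposed, in which case it reverses the wires it creates. A call with no entries returns at once.

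Consider a call with $p$ rows and $q$ columns, where $p\ge q\ge1$ after transposing if necessary. It forms the mask of its columns and intersects it with the mask of each of its rows. Two lookups of the highest bit then give two zeroes of that row in the submatrix, or all of them if there are fewer. This is all that Lemmas~\ref{lem:one} and~\ref{lem:cut} need, so the call takes time $O(p)$, not counting its two recursive calls. By~\eqref{eq:drop}, it lowers the total weight by at least $4p$. Weights are nonnegative and the initial weight is $O(w+z')$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ranges}]
For each $t\ge0$ with $2^t<k$, divide $y_0,\dots,y_{k-1}$ into consecutive segments of length $2^t$, the last possibly shorter. Compute all prefix and suffix sums of each segment. This takes time $O(k)$ for each $t$.

If $a=b$, the required node is $y_a$. If $a<b$, look up the highest bit $t$ in which $a$ and $b$ differ. Then $y_a$ and $y_b$ lie in adjacent segments for this $t$, so $y_a+\dots+y_b$ is a suffix of one plus a prefix of the other.
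\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Find the zeroes of $A$, generate a circuit of size $O(n)$, and evaluate it on each of the $n$ columns of $B$.
\end{proof}

\section{Non-commutative Case}

We turn to the second theorem.

\lowerthm*

\subsection{Faithful Semigroups}\label{sec:faithful}

For words $W,W'$ in the letters $x_1,\dots,x_n$, write $W\sim W'$ if they agree under every substitution of elements of $S$. The empty word is equivalent only to itself. A computation of $Ax$ over $S$ must produce words equivalent to the required increasing products.

The \emph{initial mark} of a nonempty word is the last of its letters to make a first appearance. The \emph{initial} is the prefix before that appearance. Reading from right to left defines the \emph{terminal mark} and the \emph{terminal}.

\begin{definition}[\cite{KMMP}]
A semigroup is \emph{faithful non-commutative} if equivalent nonempty words always have the same initial mark, the same terminal mark, equivalent initials, and equivalent terminals.
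\end{definition}

We need only one consequence of this definition, which is also noted in~\cite[Lemma~7]{KMMP}.

\begin{observation}\label{obs:order}
Over a faithful non-commutative semigroup, equivalent words contain the same letters, and these letters make their first appearances in the same order.
\end{observation}
\begin{proof}
The list of first appearances of a word is the list for its initial, followed by its initial mark. Apply induction on the length of the list.
\end{proof}

\subsection{Proof Strategy}

Let $\var(W)$ be the set of indices of the letters of $W$. Call $j\in\var(W)$ a \emph{record} if no letter of larger index precedes the first $x_j$, and let $\rec(W)$ be the set of records. The intermediate words of a computation may be badly out of order, but their records behave simply. For nonempty words $U,V$ and $M=\max\var(U)$, the definition gives
\begin{equation}\label{eq:rec}
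\rec(UV)=\rec(U)\cup\{j\in\rec(V):j>M\}.
\end{equation}
Thus a product joins records of $U$ to records of $V$ at one place only, between $M$ and $M+1$. This lets us simulate each operation by at most one union of ranges.

\begin{lemma}\label{lem:records}
Consider a computation that starts from $x_1,\dots,x_n$ and performs $s$ multiplications. There is a family $\mathcal F$ of ranges, obtained from $\{1\},\dots,\{n\}$ by at most $s$ unions of two earlier members, with the following property. For every computed word $W$ and every range $I\subseteq\rec(W)$, some $J\in\mathcal F$ satisfies
\[
I\subseteq J\subseteq\var(W).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the upper bound, the ones of $A$ form $O(n)$ maximal ranges. Compute them by Fact~\ref{fact:upper} and multiply those of each row from left to right.

For the lower bound, use Fact~\ref{fact:lower} to choose $n-2$ ranges $[l_i,r_i]\subseteq[2,n-1]$ that need $\Omega(n\alpha(n))$ operations over $(\{0,1\},\vee)$. Let row $i$ of $A$ have zeroes exactly in columns $l_i-1$ and $r_i+1$. Repeat the first row twice more to make $A$ square.

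Suppose that $s$ operations compute $Ax$ over $S$, and take $\mathcal F$ from Lemma~\ref{lem:records}. Let $W_i$ be the word at output $i$. It is equivalent to an increasing word, so by Observation~\ref{obs:order},
\[
\rec(W_i)=\var(W_i)=[1,n]\setminus\{l_i-1,\,r_i+1\}.
\]
Hence some range $J\in\mathcal F$ contains $[l_i,r_i]$ and avoids both $l_i-1$ and $r_i+1$. This forces $J=[l_i,r_i]$.

So all the chosen ranges are obtained from singletons by at most $s$ unions. Members of $\mathcal F$ that contain $1$ or $n$ play no part in this and can be dropped. Reading each union as $\vee$, we compute the chosen ranges over $(\{0,1\},\vee)$ with at most $s$ operations. Therefore $s=\Omega(n\alpha(n))$.
\end{proof}

\subsection{From Words to Ranges}

\begin{proof}[Proof of Lemma~\ref{lem:records}]
Start with the singletons, which give the property for the inputs, and go through the multiplications in order. Let $W=UV$, where the property holds for $U$ and $V$, and let $M=\max\var(U)$.

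If a range $I\subseteq\rec(W)$ does not contain both $M$ and $M+1$, then by~\eqref{eq:rec} it lies in $\rec(U)$ or in $\rec(V)$. In this case $\mathcal F$ already has a suitable member.

The remaining ranges in $\rec(W)$, if there are any, all lie in a single maximal one, say $[a,b]$ with $a\le M<b$. By~\eqref{eq:rec}, we have $[a,M]\subseteq\rec(U)$ and $[M+1,b]\subseteq\rec(V)$. So there are $J_U,J_V\in\mathcal F$ with
\[
[a,M]\subseteq J_U\subseteq\var(U)
\qquad\text{and}\qquad
[M+1,b]\subseteq J_V\subseteq\var(V).
\]
Since $M\in J_U$ and $M+1\in J_V$, the union $J_U\cup J_V$ is a range. It contains $[a,b]$ and lies in $\var(W)$. Add it to $\mathcal F$.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item We have not tried to optimize the constants in Lemma~\ref{lem:main}. What is the least $c$ such that $L(A)\le cz+O(m+n)$ for all $A$?
\item The second question of~\cite{KMMP} is not settled here. How does the non-commutative complexity of $n\times n$ matrices depend on $z$ when $z$ grows faster than $n$?
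\end{enumerate}

\end{document}
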